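\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,array,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bU}{\mathbf U}
\newcommand{\bW}{\mathbf W}
\newcommand{\bF}{\mathbf F}
\newcommand{\bN}{\mathbf N}
\newcommand{\bu}{\mathbf u}
\newcommand{\bn}{\mathbf n}
\newcommand{\bz}{\mathbf z}
\newcommand{\bw}{\mathbf w}
\newcommand{\be}{\mathbf e}
\newcommand{\bk}{\mathbf k}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title{EPO for Gas Dynamics: All Harten Entropy Inequalities\\ with an Optimal Explicit Viscosity at the Positivity CFL Number}
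\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The EPO framework makes a high-order finite volume or discontinuous Galerkin update positive and entropy stable by scaling it toward its cell average. Its theorem is conditional on a weak entropy inequality for that average. This inequality has been derived from exact Riemann solutions, with a viscosity that bounds their fans and, on triangles, with a time step up to three times smaller than positivity requires.

We remove both restrictions for the Euler equations of an ideal gas with $1<\gamma\le3$. On polytopal meshes in any dimension, the Lax--Friedrichs viscosity $\max|\bu|+\max c$, computed from the traces of a cell, gives the weak inequality for \emph{every convex entropy of Harten's family under the positivity CFL condition}. For air, this viscosity can be less than one sixth of the true shock speed. The result is sharp in three ways: no smaller function of the two maxima suffices, the CFL condition is necessary for general nodal data, and the statement is false for every $\gamma>3$. The main ingredient is a multi-point Lax--Friedrichs entropy inequality, proved without Riemann problems. With the smaller viscosity $\max(|\bu|+c)$, it persists for the entropies $-\rho h(s)$ with $h$ concave and nondecreasing, but not for the whole family.
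\end{abstract}

\tableofcontents

\section{Introduction}

An explicit high-order finite volume (FV) or discontinuous Galerkin (DG) scheme for gas dynamics should keep density and pressure positive, dissipate entropy, and damp oscillations at shocks. Wu's EPO framework \cite{Wu} obtains these properties from one contraction of the candidate solution toward its new cell average. The contraction succeeds if that average is admissible and its entropy stays below a conservative budget. This paper determines, for the ideal gas, how much viscosity and how small a time step these two conditions need.

The passage from a weak property of the average to a strong property of the nodal values goes back to Zhang and Shu \cite{ZS}. Carlier and Renac \cite{CR} proved a weak entropy inequality for spectral discontinuous schemes. Wu \cite{Wu} and, independently, Liu, Guo, Jiang, and Sun \cite{LGJS} turned such inequalities into fully discrete entropy stability for several entropies at once. The method has since been extended to relativistic flow \cite{XW}, central DG methods \cite{PWX}, and compact single-step time discretizations \cite{Sun,LJZ}.

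The two weak properties rest on different hypotheses. Positivity of the Lax--Friedrichs (LF) scheme is algebraic and needs only $\alpha\ge|\bu|+c$, where $\alpha$ is the viscosity, $\bu$ the velocity, and $c$ the sound speed \cite{PS,ZS}. The entropy budget of \cite{Wu} is obtained by averaging exact Riemann solutions, as in \cite{HLL}. This has two costs.

First, $\alpha$ must bound the Riemann fans, which the characteristic speeds of the data do not \cite{GP,TMS}. In a shock tube with gas at rest, equal sound speeds $c$, and a large pressure ratio, the shock is faster than $(\gamma+1)c/(\gamma-1)$. This is $6c$ for air. Characteristic speeds nevertheless remain the conventional choice in computations, as noted in \cite{PWX}. Rigorous alternatives estimate the fan from above \cite{GP}, add jump-dependent corrections to the speeds \cite{Bouchut}, or multiply the viscosity by a condition number of the entropy Hessian \cite{Sun}.

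Second, a Riemann problem couples only two states. On a triangle with edge lengths $l_i$ and edge quadrature weights $w_i$, the proof in \cite[section 8.3]{Wu} routes all couplings through one edge. It requires
\begin{equation}\label{eq:oldcfl}
\frac{\alpha\Delta t}{|K|}\le\min\Bigl\{\frac{w_1}{l_1},\frac{w_2}{l_1+l_2+l_3},\frac{w_3}{l_3}\Bigr\},
\end{equation}
whereas positivity only needs $\alpha\Delta t/|K|\le\min_i w_i/l_i$ \cite{DCW,WZS}.

We avoid both costs by treating all traces of a cell together. The basic object is the multi-point LF average
\begin{equation}\label{eq:W}
\bW=\sum_i\mu_i\Bigl(\bU_i-\frac{\bF(\bU_i)\cdot\bn_i}{\alpha}\Bigr),\qquad
\mu_i>0,\quad \sum_i\mu_i=1,\quad |\bn_i|=1,\quad \sum_i\mu_i\bn_i=\mathbf 0 .
\end{equation}
When $\alpha$ is below the fan speed, a single term may produce entropy relative to $\bW$. We show that the terms whose normals point the other way always dissipate at least as much.

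For $1<\gamma\le3$, the results are the following.
\begin{enumerate}[label=(\roman*),leftmargin=2em]
\item If $\alpha\ge\max_i|\bu_i|+\max_i c_i$, then \eqref{eq:W} satisfies the entropy inequality for every convex Harten entropy. If only $\alpha\ge\max_i(|\bu_i|+c_i)$, it does so for all $-\rho h(s)$ with $h$ concave and nondecreasing (Theorem~\ref{thm:multi}).
\item With these viscosities, weak entropy stability holds on polytopal meshes in any dimension under the positivity CFL condition (Theorem~\ref{thm:weak}).
\item The EPO theorem therefore holds with no assumption on budgets or Riemann solutions (Theorem~\ref{thm:epo}).
\item For the full family of entropies, the viscosity, the CFL condition, and the range of $\gamma$ are optimal, in the senses made precise in Section~\ref{sec:sharp}.
\end{enumerate}

\begin{table}[t]
\caption{Conditions for the EPO theorem for an ideal gas.}
\centering\footnotesize
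\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
\toprule
 & In \cite{Wu} & In this paper ($1<\gamma\le3$)\\
\midrule
Viscosity & bounds exact Riemann fans & $\max|\bu|+\max c$ over the traces\\
CFL condition on triangles & \eqref{eq:oldcfl} & $\alpha\Delta t/|K|\le\min_i w_i/l_i$\\
Cells & intervals, rectangles, triangles & polytopes in any dimension\\
\bottomrule
\end{tabular}
\end{table}

The results concern the ideal gas, which is the system computed in \cite{Wu}. For general systems the conditional theorem of \cite{Wu} is unchanged. The limiter is also that of \cite{Wu}, and we do not study its accuracy.

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:multi} proves the multi-point inequality, and Section~\ref{sec:weak} derives the weak budgets. Section~\ref{sec:epo} contains the EPO theorem, and Section~\ref{sec:sharp} its optimality. Section~\ref{sec:real} treats particular meshes, two-point fluxes, and high-order time stepping.

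\section{Preliminaries}\label{sec:prelim}

We consider the Euler equations $\partial_t\bU+\nabla\cdot\bF(\bU)=0$ in $\mathbb R^d$, where
\[
\bU=(\rho,\rho\bu,E),\qquad
\bF(\bU)\cdot\bn=(\bu\cdot\bn)\bU+(0,\,p\bn,\,p\,\bu\cdot\bn),\qquad
E=\frac pg+\frac12\rho|\bu|^2 .
\]
Throughout, $g:=\gamma-1$ and $x_+:=\max\{x,0\}$. The sound speed is $c=\sqrt{\gamma p/\rho}$, and the specific entropy is
\[
s=\log(p\rho^{-\gamma})=2\log c-g\log\rho-\log\gamma .
\]

\subsection{Admissible states and entropy pairs}

The admissible set is $G=\{\rho>0,\ p>0\}$. For $\bw\in\mathbb R^d$, the function
\begin{equation}\label{eq:ell}
\ell_{\bw}(\bU):=E-\rho\bu\cdot\bw+\tfrac12\rho|\bw|^2=\frac pg+\frac12\rho|\bu-\bw|^2
\end{equation}
is linear in $\bU$, and $p=g\min_{\bw}\ell_{\bw}$ when $\rho>0$. This is the quasilinear description of $G$ surveyed in \cite{WZS}. It shows that $p$ is concave and that $G$ is a convex cone.

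We use the entropy pairs $\eta=-\rho h(s)$, $\cQ=\eta\bu$ of Harten \cite{Harten}, in two families:
\begin{align*}
\cH&:\quad h(s)=k(e^{s/\gamma})\ \text{ with $k$ concave and nondecreasing on }(0,\infty),\\
\cH_0&:\quad h\ \text{ concave and nondecreasing on }\mathbb R .
\end{align*}
For smooth $h$, membership in $\cH$ is Harten's convexity condition $h'\ge0$, $\gamma h''\le h'$. Each $\eta=-\rho\,k(p^{1/\gamma}/\rho)$ in $\cH$ is continuous and convex on $G$, because $p^{1/\gamma}$ is concave and the perspective of $k$ is concave and nondecreasing in its first argument. The subfamily $\cH_0\subset\cH$ contains the physical entropy $-\rho s$, which is strictly convex. It also contains the entropies $-\rho\min\{s,s_0\}$ behind Tadmor's minimum entropy principle \cite{Tadmor}.

The symbol $\cF$ denotes either family. Let $P$ be the orthogonal projection onto a subspace $V\subset\mathbb R^d$. For a finite set of states we define
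\begin{equation}\label{eq:speeds}
\alpha_{\cH}:=\max_i|P\bu_i|+\max_i c_i,\qquad
\alpha_{\cH_0}:=\max_i\bigl(|P\bu_i|+c_i\bigr).
\end{equation}
We take $V=\mathbb R^d$ unless stated otherwise.

\subsection{Cell averages, quadrature nodes, and traces}

Each polytopal cell $K$ carries nodal values $\bU_\nu^n$ and weights $\omega_\nu>0$ with $\sum_\nu\omega_\nu=1$. The cell average and the quadrature entropy are
\[
\bar\bU_K^n=\sum_\nu\omega_\nu\bU_\nu^n,\qquad
\cE_K(\bU_K^n)=\sum_\nu\omega_\nu\eta(\bU_\nu^n).
\]
The face quadrature has points $q$, weights $\sigma_q>0$, and outward unit normals $\bn_q$. It is exact for constants on each face, so $\sum_q\sigma_q\bn_q=\mathbf 0$.

Every face point is a node of both adjacent cells. We write $q\sim\nu$ if $q$ is located at the node $\nu$ of $K$, and set
\[
\bN_\nu:=\sum_{q\sim\nu}\sigma_q\bn_q .
\]
The interior trace is $\bU_q^-=\bU_\nu^n$, and $\bU_q^+$ is the exterior trace. A node may belong to no face or to several faces. The first-order scheme corresponds to a single node that carries all face points.

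\subsection{Candidate values and scaling rays}

With viscosities $\alpha_q$ shared by the two adjacent cells, the LF flux and its entropy flux are
\begin{equation}\label{eq:LF}
\begin{aligned}
\widehat\bF_q&=\tfrac12\bigl(\bF(\bU_q^-)+\bF(\bU_q^+)\bigr)\cdot\bn_q-\tfrac12\alpha_q(\bU_q^+-\bU_q^-),\\
\widehat\cQ_q&=\tfrac12\bigl(\cQ(\bU_q^-)+\cQ(\bU_q^+)\bigr)\cdot\bn_q-\tfrac12\alpha_q\bigl(\eta(\bU_q^+)-\eta(\bU_q^-)\bigr).
\end{aligned}
\end{equation}
Set $\lambda_K=\Delta t/|K|$. The candidate average and the entropy budget are
\begin{equation}\label{eq:update}
\bar\bU_K^\star=\bar\bU_K^n-\lambda_K\sum_q\sigma_q\widehat\bF_q,\qquad
B_K=\cE_K(\bU_K^n)-\lambda_K\sum_q\sigma_q\widehat\cQ_q .
\end{equation}
A candidate array $\bU_K^\star$ is any nodal array with weighted mean $\bar\bU_K^\star$, for instance a DG update or an FV reconstruction. Its scaling ray is
\[
\mathcal S_K(\theta)=\bar\bU_K^\star+\theta(\bU_K^\star-\bar\bU_K^\star),\qquad 0\le\theta\le1 .
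\]

\section{A multi-point Lax--Friedrichs entropy inequality}\label{sec:multi}

\begin{theorem}[Multi-point entropy inequality]\label{thm:multi}
Let $1<\gamma\le3$. Let $\bW$ be given by \eqref{eq:W}, with finitely many $\bU_i\in G$ and with all $\bn_i\in V$. If $\alpha\ge\alpha_{\cF}$, then $\bW\in G$ and
\begin{equation}\label{eq:multi}
\eta(\bW)\le\sum_i\mu_i\Bigl(\eta(\bU_i)-\frac{\cQ(\bU_i)\cdot\bn_i}{\alpha}\Bigr)
\qquad\text{for every }(\eta,\cQ)\in\cF .
\end{equation}
\end{theorem}

The proof occupies this section. We first reduce each family to one scalar inequality.

\subsection{Reduction to mass-weighted averages}

Put $a_i=\alpha-\bu_i\cdot\bn_i$, so that $a_i\ge c_i$. The density of $\bW$ is $\tilde\rho=\sum_i\mu_ia_i\rho_i/\alpha>0$. By \eqref{eq:ell},
\begin{equation}\label{eq:ellW}
\alpha\,\ell_{\bw}(\bW)=\sum_i\mu_i\Bigl[a_i\Bigl(\frac{p_i}g+\frac{\rho_i}2|\bu_i-\bw|^2\Bigr)-p_i(\bu_i-\bw)\cdot\bn_i\Bigr].
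\end{equation}
The $i$th bracket is at least $a_ip_i\bigl(1/g-c_i^2/(2\gamma a_i^2)\bigr)>0$. Hence $\bW\in G$.

Let $\bz,\tilde p,\tilde c,\tilde s$ be the velocity, pressure, sound speed, and specific entropy of $\bW$. Define
\[
b_i=\alpha-\bz\cdot\bn_i,\qquad v_i=(\bu_i-\bz)\cdot\bn_i=b_i-a_i,\qquad r_i=|\bu_i-\bz|,
\]
and the mass-weighted mean
\[
\av{X}=\sum_i\frac{\mu_ia_i\rho_i}{\alpha\tilde\rho}\,X_i .
\]
The momentum component of \eqref{eq:W}, and \eqref{eq:ellW} with $\bw=\bz$, give
\begin{align}
\bz&=\av{\bu-\frac{c^2}{\gamma a}\,\bn},\label{eq:mom}\\
\tilde c^2&=\av{c^2-g\,\frac{c^2v}{a}+\frac{g\gamma}2r^2}.\label{eq:energy}
\end{align}
Inequality \eqref{eq:multi} reads $h(\tilde s)\ge\av{h(s)}$. By Jensen's inequality and monotonicity, it suffices to prove
\begin{alignat}{2}
\tilde p^{1/\gamma}&\ge\sum_i\mu_i\frac{a_i}\alpha\,p_i^{1/\gamma}&\qquad&\text{for }\cF=\cH,\label{eq:goalH}\\
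\tilde s&\ge\av s&&\text{for }\cF=\cH_0 .\label{eq:goal0}
\end{alignat}
Indeed, \eqref{eq:goalH} is the inequality $e^{\tilde s/\gamma}\ge\av{e^{s/\gamma}}$. Both statements are unchanged if $\alpha$ and all $\bu_i,c_i$ are multiplied by one positive constant while the densities are kept fixed.

\subsection{The full Harten family}

The next lemma balances entropy production against dissipation. The term multiplied by $\xi$ will average to zero by \eqref{eq:mom}.

\begin{lemma}[A common multiplier]\label{lem:mult}
Let $1<\gamma\le3$, $R\ge0$, and $0<\delta<1/\gamma$. Let $\bz=(R+\delta)\be$ with $|\be|=1$, and set $\vartheta=(\gamma-2)_+/3$. For $|\bu|\le R$ and $|\bn|=1$, define
\begin{gather*}
a=1+R-\bu\cdot\bn,\qquad b=1+R-\bz\cdot\bn,\qquad v=b-a,\qquad r=|\bu-\bz|,\\
y=(\bz-\bu)\cdot\be,\qquad t=\be\cdot\bn,\qquad
S=ar^2-v^2\Bigl(\frac{\vartheta a}{b^2}+\frac{1-\vartheta}b\Bigr).
\end{gather*}
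There is a number $\xi\ge0$, independent of $\bu$ and $\bn$, such that
\begin{equation}\label{eq:mult}
S+\xi(\gamma ay+t)\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Put $D=2R+\delta$ and $m=a-1$. Then
\[
0\le m\le2R,\qquad \delta\le y\le r\le D,\qquad |v|\le r,\qquad 1-\delta\le b\le1+D .
\]
Since $b=1+R-(R+\delta)t$, we have
\begin{equation}\label{eq:tneg}
b-1=D|t|+R(1-|t|)\qquad\text{if }t<0 .
\end{equation}
If $b<1$, we write $b=1-\epsilon$ and $w=-v=m+\epsilon$. In that case
\begin{equation}\label{eq:tpos}
\epsilon=\delta t-R(1-t),\qquad 0<\epsilon/\delta\le t\le 1 .
\end{equation}

For $\gamma\le2$ we have $\vartheta=0$. We take
\[
\xi=\frac{\delta^2D}{1-\delta^2}
\]
and prove the stronger inequality $S+\xi(ay+t)\ge0$.

\smallskip\noindent\emph{Step 1: $\gamma\le2$ and $b\ge1$.}
Since $a\ge1$ and $b\le a+r\le a(1+r)$,
\[
S\ge ar^2\,\frac{b-1}b\ge\frac{r^2(b-1)}{1+r}\ge\frac{\delta^2(b-1)}{1+\delta}\ge0 .
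\]
This settles the case $t\ge0$. For $t<0$, \eqref{eq:tneg} gives
\[
S\ge\xi(1-\delta)|t|\ge\xi(|t|-\delta)\ge\xi(|t|-ay).
\]

\smallskip\noindent\emph{Step 2: $\gamma\le2$ and $b<1$.}
The identity $w(1-ab)=a\epsilon^2-bm^2$ gives
\[
-\frac Sa\le\frac{w^2(1-ab)}{ab}\le\frac{r\epsilon^2}{1-\epsilon}.
\]
Also $t/a\ge\epsilon/\bigl(\delta(1-\epsilon+r)\bigr)$. It therefore suffices to show that
\begin{equation}\label{eq:step2}
r\le\xi\Bigl(\frac{1-\epsilon}{\epsilon^2}\,y+\frac{1-\epsilon}{\delta\epsilon(1-\epsilon+r)}\Bigr).
\end{equation}
For fixed $r$ and $y$ the right-hand side decreases in $\epsilon$, so we may replace $\epsilon$ by $\delta$. We have $Dy\ge r^2$, because
\[
Dy-r^2=R^2-|\bu|^2+\delta(R+\bu\cdot\be).
\]
Using also $D\ge r$ and $1/(1+x)\ge1-x$, the right-hand side of \eqref{eq:step2} at $\epsilon=\delta$ satisfies
\[
\frac D{1+\delta}\Bigl(y+\frac1{1+r-\delta}\Bigr)\ge\frac{r^2+r(1-r+\delta)}{1+\delta}=r .
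\]

\smallskip
Now let $2<\gamma\le3$, so that $\delta<1/2$. Put $\kappa_\pm=1\pm\vartheta$ and
\[
X=\kappa_+\delta+4R=2D-\kappa_-\delta,\qquad
\xi=\frac{\delta^2X}{(1-\gamma\delta)(1+\kappa_+D)} .
\]
We write
\[
S=a(r^2-v^2)+v^2\Gamma,\qquad \Gamma=a-\frac{\vartheta a}{b^2}-\frac{\kappa_-}b .
\]

\smallskip\noindent\emph{Step 3: $\gamma>2$ and $b=1+\beta\ge1$.}
Set $\Lambda=\kappa_-m+\kappa_+\beta=2\beta-\kappa_-v$. Then $\Lambda\ge\beta\ge v$. Since $(b+\vartheta)(1+\kappa_+\beta)=\kappa_+b^2+\vartheta^2\beta$,
\[
\Gamma=m\Bigl(1-\frac\vartheta{b^2}\Bigr)+\beta\,\frac{b+\vartheta}{b^2}\ge\frac{\Lambda}{1+\kappa_+\beta}.
\]
In particular $S\ge0$, which settles the case $t\ge0$. Because $\beta\le D$ and $a(1+\kappa_+\beta)\ge1+\Lambda$,
\[
(1+\kappa_+D)S\ge r^2\Lambda+r^2-v^2 .
\]
Let $t<0$, and put $j=v-|t|\delta=\bu\cdot\bn+R|t|$. By \eqref{eq:tneg}, $\Lambda=|t|X+2R(1-|t|)-\kappa_-j$. Hence
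\begin{equation}\label{eq:step3}
(1+\kappa_+D)S-|t|\delta^2X\ge(r^2-\delta^2)\Lambda+(r^2-v^2)+2\delta^2R(1-|t|)-\delta^2j_+ .
\end{equation}
We claim that the right-hand side is nonnegative. Its first three terms are nonnegative, so we may assume $j>0$.

If $v\le\frac34\delta$, then $0<j\le v\le\frac38$, and $r^2-v^2\ge\frac7{16}\delta^2\ge\delta^2j$.

If $v>\frac34\delta$, then $(r^2-\delta^2)\Lambda\ge2\delta(y-\delta)v\ge\frac32\delta^2(y-\delta)$. Moreover, by $\sqrt x\le x+\frac14$,
\[
\bu\cdot\bigl(\bn+\tfrac32\be\bigr)\le R\sqrt{\tfrac{13}4-3|t|}\le R\bigl(\tfrac72-3|t|\bigr).
\]
Since $y-\delta=R-\bu\cdot\be$, this says that $j\le\frac32(y-\delta)+2R(1-|t|)$. The claim follows.

Thus \eqref{eq:step3} gives $S\ge\xi(1-\gamma\delta)|t|\ge\xi(|t|-\gamma ay)$, which is \eqref{eq:mult}.

\smallskip\noindent\emph{Step 4: $\gamma>2$ and $b<1$.}
Here $-S\le-v^2\Gamma=L(w)$, where
\[
L(x)=x^2\Bigl[\frac1b-b-x\Bigl(1-\frac\vartheta{b^2}\Bigr)\Bigr].
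\]
We have $b^2\ge1-2\epsilon\ge1-\gamma\delta$ and
\[
3(b^2-\vartheta)-2(1-\gamma\epsilon)=(3-\gamma)(1-2\epsilon)+3\epsilon^2\ge0 .
\]
Evaluating $L$ at $\epsilon$ and maximizing the concave quadratic $L'$, we obtain
\[
L(\epsilon)=\epsilon^3\,\frac{b+\vartheta}{b^2}\le\frac{\kappa_+\epsilon^3}{1-\gamma\delta},\qquad
L'(x)\le\frac{\epsilon^2(2-\epsilon)^2}{3(b^2-\vartheta)}\le\frac{2\epsilon^2}{1-\gamma\delta}.
\]
Put $\varrho=\epsilon/\delta$. The ratio $(\kappa_+\delta+2m)/(1+\kappa_+(\delta+m))$ increases with $m$, and it equals $X/(1+\kappa_+D)$ at $m=2R$. Therefore
\begin{equation}\label{eq:step4}
-S\le\frac{\epsilon^2(\kappa_+\delta+2m)}{1-\gamma\delta}\le\xi\varrho^2\bigl(1+\kappa_+(\delta+m)\bigr).
\end{equation}
Next, $\bu\cdot(2\be-\bn)\le R\sqrt{5-4t}\le R(3-2t)$. Together with \eqref{eq:tpos}, this gives
\[
m\le2(y-\delta)+2R(1-t)\le2(y-\delta)+2\delta(1-\varrho).
\]
Consequently
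\[
\varrho^2(\delta+m)\le2(y-\delta)+\delta\varrho^2(3-2\varrho)\le2y .
\]
Finally $\varrho^2\le t$ and $2\kappa_+\le2+3\vartheta=\gamma$. So \eqref{eq:step4} yields $-S\le\xi(t+\gamma y)\le\xi(t+\gamma ay)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multi} for $\cF=\cH$]
Scale so that $\max_ic_i=1$, and put $R=\alpha-1\ge\max_i|P\bu_i|$. Keeping $p_i$ fixed, replace $\bu_i$ by $P\bu_i$ and $\rho_i$ by $\gamma p_i\le\rho_i$. This leaves the right-hand side of \eqref{eq:goalH} unchanged. The new average $\bW'$ satisfies $\ell_{P\bw}(\bW')\le\ell_{\bw}(\bW)$ by \eqref{eq:ellW}, so its pressure is no larger. We may thus assume that
\[
c_i=1,\qquad |\bu_i|\le R\qquad\text{for all }i .
\]

Let $S_i$ be defined from $a_i,b_i,v_i,r_i$ by the formula in Lemma~\ref{lem:mult}. We first show that
\begin{equation}\label{eq:Smean}
b_i>0\ \text{ for all }i,\qquad \av{S/a}\ge0 .
\end{equation}
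If $|\bz|\le R$, then $a_i,b_i\ge1$, and every $S_i$ is nonnegative. Otherwise write $\bz=(R+\delta)\be$ with $\delta>0$ and $|\be|=1$. The $\be$-component of \eqref{eq:mom} is
\[
\av{\gamma y+t/a}=0 .
\]
Here $y_i\ge\delta$ and $t_i/a_i\ge-1$. Some $t_i$ is nonnegative because $\sum_i\mu_it_i=0$. Hence $\gamma\delta<1$, and $b_i\ge1-\delta>0$. Dividing \eqref{eq:mult} by $a_i$ and averaging proves \eqref{eq:Smean}.

The numbers $\mu_ib_i/\alpha$ are positive and sum to one. Put $x_i=v_i/a_i$, so that $b_i/a_i=1+x_i$. By Jensen's inequality,
\[
\Bigl(\sum_i\mu_i\frac{a_i}\alpha\,p_i^{1/\gamma}\Bigr)^\gamma
\le\sum_i\mu_i\frac{b_i}\alpha\Bigl(\frac{a_i}{b_i}\Bigr)^\gamma p_i
=\frac{\tilde\rho}\gamma\av{(1+x)^{-g}} .
\]
By \eqref{eq:energy}, $\tilde p=\frac{\tilde\rho}\gamma\av{1-gx+\frac{g\gamma}2r^2}$. Taylor's formula gives $(1+x)^{-g}=1-gx+\frac{g\gamma}2J_\gamma(x)$, where
\[
J_\gamma(x)=2x^2\int_0^1(1-\tau)(1+\tau x)^{-\gamma-1}\,d\tau .
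\]
So \eqref{eq:goalH} follows once $\av{J_\gamma(x)}\le\av{r^2}$.

The integral defines a convex function of $\gamma\in\mathbb R$, and
\[
J_{-1}=x^2\le r^2,\qquad J_2=\frac{v^2}{ab},\qquad J_3=\frac{v^2}{3b^2}+\frac{2v^2}{3ab}.
\]
Interpolating between these values gives
\begin{alignat*}{2}
J_\gamma&\le\tfrac{\gamma+1}3J_2+\tfrac{2-\gamma}3J_{-1}\le r^2-\tfrac{\gamma+1}3\,S/a&\qquad&(1<\gamma\le2),\\
J_\gamma&\le(3-\gamma)J_2+(\gamma-2)J_3=r^2-S/a&&(2<\gamma\le3).
\end{alignat*}
In both cases \eqref{eq:Smean} completes the proof.
\end{proof}

\subsection{The concave subfamily}

Under the smaller speed $\alpha_{\cH_0}$ the sound speeds cannot be equalized, and a different argument is needed. Let $f(\varrho)=\tanh\varrho/\varrho$, with $f(0)=1$. This function decreases on $[0,\infty)$. From $\cosh\varrho\le e^{\varrho^2/2}$ and the convexity of the exponential,
\begin{equation}\label{eq:hoeffding}
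f(\varrho)\ge e^{-\varrho^2/2}\ge(1-\varrho^2)_+,\qquad
e^{x-\varrho^2/2}\le1+xf(\varrho)\quad\text{for }|x|\le\varrho .
\end{equation}
The last bound is the elementary step behind Hoeffding's inequality \cite{Hoeffding}.

\begin{lemma}[One-state estimate]\label{lem:one}
Let $1<\gamma\le3$, $a\ge c>0$, $|v|\le r$, and $b=a+v$. Define
\[
\phi=\frac\gamma2r^2+\frac{c^2-1-2\log c}g,\qquad N=a\exp\Bigl(\frac{c^2v}a-\phi\Bigr).
\]
If $(1-b)_+\le\delta\le(1-c+r)_+$, then $N\le1+(b-1)f(\delta)$.
\end{lemma}

\begin{proof}
Put $m=|c-1|$. If $c\le1$, then $c^2-1-2\log c\ge2m^2$. If $c\ge1$, then
\[
c^2-1-2\log c=m^2+2(m-\log c)\ge m^2+\log^2c\ge\tfrac12(m+\log c)^2 .
\]
The arithmetic--geometric mean inequality now gives
\begin{equation}\label{eq:phi}
\phi\ge\tfrac12r^2+2rm\quad(c\le1),\qquad
\phi\ge\tfrac12r^2+r(m+\log c)\quad(c\ge1).
\end{equation}
We also have
\begin{equation}\label{eq:phi2}
2\phi\ge(1-c+r)_+^2 .
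\end{equation}
This is clear for $c\ge1$. For $c<1$, the Cauchy--Schwarz inequality gives $(r+m)^2\le2\phi\,(1/\gamma+g/4)\le2\phi$.

\smallskip\noindent\emph{Step 1: $b=1-\epsilon\le1$.}
Since $\delta\ge\epsilon$, it suffices to show that $N\le1-\tanh\epsilon$. If $v\ge0$, then $c\le a\le b\le1$, and
\[
N\le ae^v\le be^{v-v/b}\le b\le1-\tanh\epsilon .
\]
If $v<0$, then $r\ge a-b>0$, and \eqref{eq:phi} gives
\[
\log N\le\log a-\tfrac12(a-b)^2-(a-b)\Bigl[\frac{c^2}a+2(1-c)_+\Bigr].
\]
The minimum of the bracket over $0<c\le a$ is $2-a$ for $a\le1$ and $1/a$ for $a\ge1$. Let $H(a)$ be the right-hand side with this minimum inserted and $b$ held fixed. Then
\[
H'(a)=a+\frac1a-2\ge0\quad(a<1),\qquad
H'(a)=(a-b)\Bigl(\frac1{a^2}-1\Bigr)\le0\quad(a>1).
\]
Thus $N\le e^{H(1)}=e^{-\epsilon-\epsilon^2/2}\le1-\tanh\epsilon$ by \eqref{eq:hoeffding}.

\smallskip\noindent\emph{Step 2: $b>1$.}
We may take $\delta=(1-c+r)_+$. Hold $v,r,c$ fixed and put $x=c^2v/a$. By \eqref{eq:phi2} and \eqref{eq:hoeffding},
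\[
\partial_aN=(1-x)e^{x-\phi}\le e^{-\phi}\le f(\delta).
\]
So $N-(b-1)f(\delta)$ does not decrease when $a$ is lowered. We lower $a$ until $b=1$ or $a=c$. Step 1 covers the first case. Assume therefore that $a=c$ and $b\ge1$.

If $c\le1$, then $\delta=r+m$ and $0\le b-1=v-m\le\delta$. Since $\log c\le-m-m^2/2$ and $cv\le v$, \eqref{eq:phi} gives $\log N\le(b-1)-\delta^2/2$. Now apply \eqref{eq:hoeffding}.

If $c>1$, then $\delta\le r$ and $b-1=v+m$. By \eqref{eq:phi}, $cv-\phi\le v-r^2/2-r\log c$. Also $c^{1-r}\le1+m(1-r)_+$. Hence, by \eqref{eq:hoeffding},
\begin{align*}
N\le c^{1-r}e^{v-r^2/2}
&\le\bigl(1+m(1-r)_+\bigr)\bigl(1+vf(r)\bigr)\\
&\le1+vf(r)+m(1-r^2)_+\le1+(b-1)f(r).
\end{align*}
The claim follows from $f(r)\le f(\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multi} for $\cF=\cH_0$]
Scale so that $\tilde c=1$. We construct numbers $N_i>0$ with
\begin{equation}\label{eq:Ncond}
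\av{\log\frac aN}=-\frac2g\av{\log c},\qquad \sum_i\mu_iN_i\le\alpha .
\end{equation}
Then \eqref{eq:goal0} follows from Jensen's inequality:
\[
\frac{\tilde s-\av s}g=\av{\log\frac{\rho a}{\tilde\rho N}}
\ge-\log\av{\frac{\tilde\rho N}{\rho a}}=-\log\sum_i\frac{\mu_iN_i}\alpha\ge0 .
\]

If $\alpha\le1$, take $N_i=a_ic_i^{2/g}$. With $x=|P\bu_i|/\alpha$, we have $a_i\le\alpha(1+x)$ and $c_i\le1-x$. Since $2/g\ge1$, it follows that $N_i\le\alpha(1-x^2)\le\alpha$.

If $\alpha>1$, take $N_i$ from Lemma~\ref{lem:one}. The first condition in \eqref{eq:Ncond} is then \eqref{eq:energy}. Write $P\bz=|P\bz|\be$ with $|\be|=1$, and put
\[
\delta=(|P\bz|+1-\alpha)_+,\qquad t_i=\be\cdot\bn_i .
\]
Since $|P\bz-\delta\be|\le\alpha-1$, we have $1-b_i\le\delta t_i\le\delta$. Since $r_i\ge|P\bz|-|P\bu_i|\ge|P\bz|-\alpha+c_i$, we also have $\delta\le(1-c_i+r_i)_+$. Lemma~\ref{lem:one} therefore gives
\[
N_i\le b_i+(1-b_i)\bigl(1-f(\delta)\bigr)\le\alpha-\bz\cdot\bn_i+\delta\bigl(1-f(\delta)\bigr)\be\cdot\bn_i .
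\]
The second condition in \eqref{eq:Ncond} follows from $\sum_i\mu_i\bn_i=\mathbf 0$.
\end{proof}

\section{Weak cell-average budgets at the positivity CFL number}\label{sec:weak}

For the cell update it is convenient to allow vectors of any length in place of the normals.

\begin{lemma}[Weighted form]\label{lem:weighted}
Let $1<\gamma\le3$, $\bU_i\in G$, and $\bk_i\in V$. Suppose that
\[
\sum_i\bk_i=\mathbf 0,\qquad \sum_im_i=1,\qquad m_i\ge\alpha|\bk_i|,
\]
where $\alpha$ is at least the speed $\alpha_{\cF}$ of the states with $\bk_i\ne\mathbf 0$. Then $\bW=\sum_i\bigl(m_i\bU_i-\bF(\bU_i)\cdot\bk_i\bigr)$ belongs to $G$, and
\[
\eta(\bW)\le\sum_i\bigl(m_i\eta(\bU_i)-\cQ(\bU_i)\cdot\bk_i\bigr)\qquad\text{for every }(\eta,\cQ)\in\cF .
\]
Moreover, $s(\bW)\ge\min_is(\bU_i)$.
\end{lemma}

\begin{proof}
Let $\Sigma=\alpha\sum_i|\bk_i|$. Then $\bW$ is the convex combination
\[
\bW=\sum_i(m_i-\alpha|\bk_i|)\bU_i+\Sigma\,\bW_0 .
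\]
Here $\bW_0$ is the average \eqref{eq:W} over the indices with $\bk_i\neq\mathbf 0$, with $\mu_i=\alpha|\bk_i|/\Sigma$ and $\bn_i=\bk_i/|\bk_i|$; this term is absent if $\Sigma=0$. Theorem~\ref{thm:multi} and convexity give the first two statements. For $h=\min\{s,s_0\}$ with $s_0=\min_is(\bU_i)$, the right-hand side of the entropy inequality equals $-s_0\,\rho(\bW)$. Hence $s(\bW)\ge s_0$.
\end{proof}

\begin{theorem}[Weak entropy stability on polytopal meshes]\label{thm:weak}
Let $1<\gamma\le3$, and suppose that all $\bU_\nu^n$ and $\bU_q^+$ belong to $G$. Let $\alpha_K$ be the speed $\alpha_{\cF}$ of the traces $\bU_q^\pm$ of $K$. Assume that $\alpha_q\ge\alpha_K$ for all $q$, and that
\begin{equation}\label{eq:cfl}
\frac{\lambda_K}2\Bigl(\sum_{q\sim\nu}\sigma_q\alpha_q+\alpha_K|\bN_\nu|\Bigr)\le\omega_\nu
\qquad\text{for every node }\nu .
\end{equation}
Then $\bar\bU_K^\star\in G$, and
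\[
\eta(\bar\bU_K^\star)\le B_K\qquad\text{for every }(\eta,\cQ)\in\cF .
\]
Moreover, $s(\bar\bU_K^\star)\ge s_K^{\min}$, the minimum of $s$ over the states $\bU_\nu^n$ and $\bU_q^+$.
\end{theorem}

\begin{proof}
Insert \eqref{eq:LF} into \eqref{eq:update}. Then $\bar\bU_K^\star$ has the form of $\bW$ in Lemma~\ref{lem:weighted}, with the coefficients
\begin{alignat*}{3}
m_\nu&=\omega_\nu-\frac{\lambda_K}2\sum_{q\sim\nu}\sigma_q\alpha_q,&\qquad \bk_\nu&=\frac{\lambda_K}2\bN_\nu&\qquad&\text{for }\bU_\nu^n,\\
m_q&=\frac{\lambda_K}2\sigma_q\alpha_q,&\bk_q&=\frac{\lambda_K}2\sigma_q\bn_q&&\text{for }\bU_q^+ .
\end{alignat*}
The budget $B_K$ is the same combination of $\eta$ and $\cQ$. The scalar coefficients sum to one, and the vectors sum to $\lambda_K\sum_q\sigma_q\bn_q=\mathbf 0$. The conditions $m_i\ge\alpha_K|\bk_i|$ are \eqref{eq:cfl} and $\alpha_q\ge\alpha_K$.
\end{proof}

\begin{remark}
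The viscosity may be global, or it may be chosen locally as $\alpha_q=\max\{\alpha_K,\alpha_{K'}\}$ on the face between $K$ and $K'$. The states enter \eqref{eq:cfl} only through these speeds. No lower bound on density or pressure and no bound on entropy Hessians is involved.
\end{remark}

\section{The EPO theorem for the ideal gas}\label{sec:epo}

\subsection{Definition of the limiter}

The construction in this section is that of \cite{Wu}. Prescribe any subfamily $\cF'\subset\cF$, finite or infinite. Choose $0<\varepsilon_K\le\rho(\bar\bU_K^\star)$ and a real number $s_K\le s_K^{\min}$, and set
\[
G_K=\{\rho\ge\varepsilon_K,\ p\ge e^{s_K}\rho^\gamma\}.
\]
This is a closed convex subset of $G$. Let $\mathcal O_K^\star$ be a closed convex oscillation set that contains the constant array $\bar\bU_K^\star$, as in \cite[section 4]{Wu}. Define
\[
\Theta_K=\bigl\{\theta\in[0,1]:\ \mathcal S_K(\theta)_\nu\in G_K\ \forall\nu,\quad
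\cE_K(\mathcal S_K(\theta))\le B_K\ \forall(\eta,\cQ)\in\cF',\quad
\mathcal S_K(\theta)\in\mathcal O_K^\star\bigr\}.
\]

\subsection{Local and global properties}

\begin{theorem}[EPO with explicit viscosity]\label{thm:epo}
Let $1<\gamma\le3$, and suppose that all nodal values at time level $n$ belong to $G$. In each cell let
\[
\alpha_K=\max_{q,\pm}|\bu_q^\pm|+\max_{q,\pm}c_q^\pm\quad\text{if }\cF=\cH,\qquad
\alpha_K=\max_{q,\pm}\bigl(|\bu_q^\pm|+c_q^\pm\bigr)\quad\text{if }\cF=\cH_0 .
\]
Use the flux \eqref{eq:LF} with $\alpha_q\ge\alpha_K$ and a time step satisfying \eqref{eq:cfl}. Then, for every candidate array, $\Theta_K$ is a nonempty interval $[0,\theta_K^{\mathrm{EPO}}]$. The limited array $\bU_K^{n+1}=\mathcal S_K(\theta_K^{\mathrm{EPO}})$ has the following properties.
\begin{enumerate}[label=(\roman*),leftmargin=2em]
\item \textbf{Conservation:} its cell average is $\bar\bU_K^\star$.
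\item \textbf{Admissibility:} every nodal value satisfies $\rho>0$, $p>0$, and $s\ge s_K$.
\item \textbf{Local strong entropy stability:} for every $(\eta,\cQ)\in\cF'$,
\[
\cE_K(\bU_K^{n+1})\le\cE_K(\bU_K^n)-\lambda_K\sum_q\sigma_q\widehat\cQ_q .
\]
\item \textbf{Oscillation admissibility:} $\bU_K^{n+1}\in\mathcal O_K^\star$.
\item \textbf{Global strong entropy stability:} on a periodic mesh, for every $(\eta,\cQ)\in\cF'$,
\[
\sum_K|K|\,\cE_K(\bU_K^{n+1})\le\sum_K|K|\,\cE_K(\bU_K^n).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:weak} shows that $0\in\Theta_K$. The ray is affine in $\theta$, the sets $G_K$ and $\mathcal O_K^\star$ are closed and convex, and each $\eta$ is continuous and convex on $G_K$. Hence $\Theta_K$ is closed and convex. Every point of the ray has mean $\bar\bU_K^\star$, which is (i). Statements (ii)--(iv) express that $\theta_K^{\mathrm{EPO}}\in\Theta_K$. For (v), multiply (iii) by $|K|$ and sum over the cells. Each $\widehat\cQ_q$ occurs twice, with opposite signs.
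\end{proof}

\begin{remark}
Property (ii) restores the only hypothesis on the data. The theorem can therefore be applied at every step, with $\alpha_K$ and $\Delta t$ computed from the current traces.
\end{remark}

\section{Optimality}\label{sec:sharp}

\subsection{The viscosity and the range of \texorpdfstring{$\gamma$}{gamma}}

Two states in one dimension suffice for the counterexamples. With $\mu_L=\mu_R=\frac12$, $n_L=-1$, and $n_R=1$, inequality \eqref{eq:multi} becomes
\begin{equation}\label{eq:two}
\eta(\bW)\le\frac{\eta(\bU_L)+\eta(\bU_R)}2-\frac{\cQ(\bU_R)-\cQ(\bU_L)}{2\alpha}.
\end{equation}
Apply the first-order scheme with $\alpha\Delta t=\Delta x$, which \eqref{eq:cfl} allows, to a single jump from $\bU_L$ to $\bU_R$. The two cells next to the jump take the value $\bW$, and all others are unchanged. If \eqref{eq:two} fails, the total entropy grows by more than its inflow. No consistent numerical entropy flux and no mean-preserving limiter can then repair the step.

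\begin{proposition}[Sharpness of the viscosity and of $\gamma\le3$]\label{prop:visc}
Let $\gamma>1$.
\begin{enumerate}[label=(\alph*),leftmargin=2em]
\item If $M,C>0$ and $0<\alpha<M+C$, then \eqref{eq:two} fails for $\eta=-\rho s$ and some states with $|u|\le M$ and $c\le C$.
\item With $\alpha=\max(|u|+c)$, \eqref{eq:two} fails for some states and some entropy in $\cH$.
\item If $\gamma>3$, the same happens with $\alpha=\max|u|+\max c$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Choose $\bU_L$ with $0<u_L<M$, $c_L<C$, and $\lambda:=u_L+c_L>\alpha$. Let $\bU_R=\bU_L+\epsilon\mathbf r$, where $\bF'(\bU_L)\mathbf r=\lambda\mathbf r$ and $\mathbf r\ne\mathbf 0$. Affine entropies satisfy \eqref{eq:two} with equality, so we may subtract from $\eta$ its tangent plane at $\bU_L$. The left-hand side of \eqref{eq:two} is then nonnegative. Since $\cQ'=\eta'\bF'$, the right-hand side equals
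\[
\frac{\epsilon^2}4\Bigl(1-\frac\lambda\alpha\Bigr)\mathbf r^\top\eta''(\bU_L)\mathbf r+O(\epsilon^3),
\]
which is negative for small $\epsilon\neq0$.

(b), (c) We use $\eta=-p^{1/\gamma}$, for which \eqref{eq:two} is \eqref{eq:goalH}. Let $-\alpha<u_R<u_L<\alpha$, and put $a=\alpha-u_R$, $b=\alpha-u_L$, and $w=a-b$. Choose
\[
p_L=1,\qquad p_R=(b/a)^\gamma,\qquad c_R=1,
\]
and leave $c_L$ free. The right-hand side of \eqref{eq:goalH} equals $(\alpha+u_L+b)/(2\alpha)=1$. By \eqref{eq:ellW} evaluated at the velocity $u_L$,
\[
\tilde p\le\frac1{2\alpha}\Bigl[\alpha+u_L+b\Bigl(\frac ba\Bigr)^g\Bigl(1+\frac{gw}a+\frac{g\gamma}2w^2\Bigr)\Bigr].
\]
Thus \eqref{eq:goalH} fails whenever
\begin{equation}\label{eq:piston}
1+\frac{gw}a+\frac{g\gamma}2w^2<\Bigl(\frac ab\Bigr)^g .
\end{equation}

For (b), take $u_R=0$ and $u_L=c_L=\frac12$, so that $\alpha=a=1$ and $w=\frac12$. The right-hand side of \eqref{eq:piston} is $(1-w)^{-g}$. The left-hand side consists of the first three terms of its binomial series, all of whose terms are positive.

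For (c), take $u_L=R$, $u_R=-R$, and $c_L=1$, so that $\alpha=1+R$, $a=1+2R$, and $b=1$. The left-hand side of \eqref{eq:piston} is $O(R^2)$ as $R\to\infty$. The right-hand side is $(1+2R)^g$ with $g>2$.
\end{proof}

\begin{remark}
By continuity, (b) and (c) also hold for the strictly convex entropies with $h=e^{\kappa s}$ and $\kappa$ slightly below $1/\gamma$. For $\gamma\le3$, Theorem~\ref{thm:multi} and part (a) show that the least viscosity valid for all data with $|\bu|\le M$ and $c\le C$ is exactly $M+C$. Particular data may of course allow a smaller one.
\end{remark}

\subsection{The time step}

\begin{proposition}[Necessity of the CFL condition]\label{prop:cfl}
Let all $\alpha_q$ equal $\alpha$, and suppose that at some node $\nu$
\[
\frac{\lambda_K\alpha}2\Bigl(\sum_{q\sim\nu}\sigma_q+|\bN_\nu|\Bigr)>\omega_\nu .
\]
Then there are nodal and exterior values in $G$ with $\max|\bu|+\max c\le\alpha$ such that $\bar\bU_K^\star\in G$ and $\eta(\bar\bU_K^\star)>B_K$ for $\eta=-\rho s$. There are also such values for which $\bar\bU_K^\star$ has negative density.
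\end{proposition}

\begin{proof}
Choose $\bu$ with $|\bu|<\alpha$ and
\[
\chi:=\omega_\nu-\frac{\lambda_K}2\Bigl(\alpha\sum_{q\sim\nu}\sigma_q+\bu\cdot\bN_\nu\Bigr)<0 .
\]
Give every state the velocity $\bu$ and the pressure $(\alpha-|\bu|)^2/\gamma$. Let the state $\bU_1$ at the node $\nu$ have density $\rho_1>1$, and let all other states equal $\bU_0$, with density $1$. The pressure terms cancel in \eqref{eq:update}, so
\[
\bar\bU_K^\star=\chi\bU_1+(1-\chi)\bU_0,\qquad B_K=\chi\eta(\bU_1)+(1-\chi)\eta(\bU_0).
\]
For $\rho_1$ close to $1$, the average is admissible, and $\bU_0$ lies strictly between $\bar\bU_K^\star$ and $\bU_1$. Strict convexity gives $\eta(\bar\bU_K^\star)>B_K$. For large $\rho_1$, the density is negative.
\end{proof}

\begin{remark}
For a given quadrature and arbitrary nodal data, weak positivity and weak entropy stability thus have the same CFL threshold. When the nodal values come from a polynomial space, a different decomposition of the cell average may permit a larger step. Theorem~\ref{thm:weak} applies to each positive decomposition that contains the face points.
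\end{remark}

\section{Realizations}\label{sec:real}

\subsection{Intervals, triangles, and Cartesian cells}

Take a common viscosity $\alpha\ge\alpha_K$. On an interval with Gauss--Lobatto nodes, \eqref{eq:cfl} follows from $\alpha\Delta t/\Delta x\le\omega_1$. This is the time step of \cite{Wu}, now with an explicit $\alpha$.

On a triangle, let the Gauss points of edge $i$ have normalized weights $\widehat\omega_q$ and enter the cell average with weights $w_i\widehat\omega_q$. Then $\sigma_q=l_i\widehat\omega_q$, and \eqref{eq:cfl} follows from
\[
\frac{\alpha\Delta t}{|K|}\le\min_{1\le i\le3}\frac{w_i}{l_i}.
\]
For equal weights, as in \cite{ZXS}, this CFL number exceeds that of \eqref{eq:oldcfl} by the factor $(l_1+l_2+l_3)/\max_il_i\in(2,3]$. The optimal decompositions of \cite{DCW} keep their full CFL numbers.

On Cartesian cells, directional speeds suffice. Let $\alpha_K^{(l)}$ be the speed \eqref{eq:speeds}, with $V=\mathbb R\be_l$, of the traces on the faces normal to $\be_l$. Require $\alpha_q\ge\alpha_K^{(l)}$ on these faces, and replace $\alpha_K|\bN_\nu|$ in \eqref{eq:cfl} by $\sum_l\alpha_K^{(l)}|\bN_\nu\cdot\be_l|$. Theorems~\ref{thm:weak} and \ref{thm:epo} remain valid. To see this, split each $\bk_i$ into its coordinate components in the proof of Lemma~\ref{lem:weighted}, and form one average $\bW_0$ for each direction.

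\subsection{Rusanov and HLL fluxes}

The viscosity can also be computed from the two traces at a single face point, at the price of a smaller time step. Suppress the index $q$, and choose $S_-\le0\le S_+$ with
\[
S_-\le\min_\pm\bu^\pm\cdot\bn-\max_\pm c^\pm,\qquad
S_+\ge\max_\pm\bu^\pm\cdot\bn+\max_\pm c^\pm .
\]
The HLL flux \cite{HLL} is
\[
\widehat\bF=\bF(\bU^-)\cdot\bn+S_-(\bU^*-\bU^-),\qquad
\bU^*=\frac{S_+\bU^+-S_-\bU^--\bigl(\bF(\bU^+)-\bF(\bU^-)\bigr)\cdot\bn}{S_+-S_-}.
\]
Define $\widehat\cQ$ and $\eta^*$ by the same formulas, with $(\eta,\cQ)$ in place of $(\bU,\bF)$. The neighboring cell uses the speeds $-S_+$ and $-S_-$, so both fluxes are conservative. The Rusanov flux is the case $S_-=-S_+$.

\begin{corollary}[Two-point fluxes]
Let $1<\gamma\le3$ and $\cF=\cH$. With these fluxes, the conclusions of Theorems~\ref{thm:weak} and \ref{thm:epo} hold if
\[
\lambda_K\Bigl(\sum_{q\sim\nu}\sigma_q|S_{-,q}|+\alpha_K|\bN_\nu|\Bigr)\le\omega_\nu\qquad\text{for every node }\nu .
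\]
\end{corollary}

\begin{proof}
Put $S_0=(S_++S_-)/2$ and $\alpha=(S_+-S_-)/2$. The Galilean shift $\bu\mapsto\bu-S_0\bn$ is a linear map $T$ of the conservative variables. It preserves $\rho$, $p$, and $\eta$, and
\[
\bF(T\bU)\cdot\bn=T\bigl(\bF(\bU)\cdot\bn-S_0\bU\bigr),\qquad
\cQ(T\bU)\cdot\bn=\cQ(\bU)\cdot\bn-S_0\eta(\bU).
\]
Hence $T\bU^*$ is the average \eqref{eq:W} of $T\bU^\pm$, with weights $\frac12$ and normals $\pm\bn$. Theorem~\ref{thm:multi} with $V=\mathbb R\bn$ gives $\bU^*\in G$ and $\eta(\bU^*)\le\eta^*$. Now
\[
\bar\bU_K^\star=\sum_\nu\Bigl[\Bigl(\omega_\nu-\lambda_K\sum_{q\sim\nu}\sigma_q|S_{-,q}|\Bigr)\bU_\nu^n-\lambda_K\bF(\bU_\nu^n)\cdot\bN_\nu\Bigr]+\lambda_K\sum_q\sigma_q|S_{-,q}|\,\bU_q^* .
\]
Lemma~\ref{lem:weighted} yields $\bar\bU_K^\star\in G$ and $\eta(\bar\bU_K^\star)\le B_K$. The choice $h=\min\{s,s_K^{\min}\}$ gives the lower bound on $s$. The proof of Theorem~\ref{thm:epo} is unchanged.
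\end{proof}

\subsection{Multistage and multistep time discretizations}

A stage of a strong-stability-preserving Runge--Kutta method, or a step of such a multistep method, is a convex combination of forward Euler updates. Suppose that each of these updates starts from limited data and satisfies the hypotheses of Theorem~\ref{thm:weak} with its own traces and effective time step. By convexity, the combined average is admissible and obeys the same convex combination of the budgets. These are the inputs required in \cite[section 7]{Wu}. The stability statements there consequently hold with the viscosities and CFL condition of this paper.

\section{Conclusions and outlook}

For an ideal gas with $1<\gamma\le3$, the entropy part of EPO needs neither a Riemann solver nor a smaller CFL number than positivity. The viscosity $\max|\bu|+\max c$ gives every Harten entropy inequality on polytopal meshes. It is the least viscosity determined by these two maxima that does so, and it ceases to suffice when $\gamma>3$.

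Some questions remain open. We have not determined the largest range of $\gamma$ for the multi-point inequality in the subfamily $\cH_0$, or the optimal time step for the two-point fluxes of Section~\ref{sec:real}. The proofs use the ideal-gas law, and it would be useful to know which other equations of state admit an analogue of Theorem~\ref{thm:multi}.

\end{document}
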